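\documentclass[12pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hm}{\widehat\mu_{d,\alpha}}
\newcommand{\msc}{\mu_{\mathrm{sc}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\NN}{\mathcal N}

\title{Sharp Spectral Approximation for Dirichlet-Constrained Random Operators:\\
Optimal Rates on Trees and Quenched Limits on Arbitrary Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

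\begin{document}
\maketitle

\begin{abstract}
Independent Dirichlet vectors of parameter \(\alpha\) at the vertices of a
\(d\)-regular graph define a self-adjoint random operator. Nagata and Suzuki
classified the high-degree limits of its expected spectral law on the
infinite tree. They showed that the rescaled law is approximated, uniformly
in \(\alpha\) but without a rate, by a Poisson-tree law indexed by
\(d\alpha^2\).

We prove that the uniform first-Wasserstein error is of exact order
\(d^{-1/2}\), and that this order is attained throughout the critical and
subcritical regimes. On their second scale, which describes the mass
carrying the second moment, the error is of exact order
\(\alpha+d\alpha^2\).

We also prove both classifications for a single environment on a finite
graph whose size and degree grow together. No assumption is made on the
cycles of the graph. On the first scale there is no relation between size
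and degree, the error is polynomial, and the phases are arbitrary when
\(\alpha\to0\). On the second scale we find the necessary and sufficient
number of vertices.
\end{abstract}

\section{Introduction}\label{sec:introduction}

An operator built from random probability vectors at the vertices of a graph
has dependent edge weights. This paper measures how quickly its spectrum
forgets that dependence, and the geometry of the graph, as the degree grows.

Let \(G\) be \(d\)-regular with \(d\geq3\). Give its vertices independent
vectors \(X_v=(X_{v,u})_{u\sim v}\) with law
\(\operatorname{Dirichlet}(\alpha,\ldots,\alpha)\), and let \(T\) be a
Hermitian matrix supported on the edges, with
\[
 |T_{v,u}|=\sqrt{X_{v,u}X_{u,v}}.
\]
This is the discriminant of the reflection quantum walk studied by Nagata
and Suzuki \cite{NS}. Let \(\mu_{d,\alpha}\) be its expected root spectral
measure on the infinite tree, and let \(\hm\) be the image of this measure
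under multiplication by \(\sqrt d\). Throughout,
\[
 \tau=d\alpha^2,\qquad\theta=d\alpha.
\]
The main result of \cite{NS} identifies the limits of \(\hm\) as a family
\(\mu_\tau\), running from \(\delta_0\) to the semicircle law \(\msc\). A
compactness argument then gives \(\sup_\alpha W_1(\hm,\mu_\tau)\to0\). When
\(\tau\to0\), an energy-biased law \(\pi^{\mathrm{en}}_{d,\alpha}\) has a
second family of limits \(\pi_\theta\). These statements carry no rate, and
they concern averaged laws after an infinite-volume limit. The simultaneous
limit in size and degree is left open in \cite[Section~5]{NS}.

\paragraph{Main results.}
We find the order of the error on both scales, and prove both
classifications on finite graphs.

\smallskip
\noindent\textit{The variance scale: the optimal uniform rate.}
For every \(d\geq3\),
\[
 \frac{c}{\sqrt d}\leq\sup_{\alpha>0}W_1(\hm,\mu_{d\alpha^2})
 \leq\frac C{\sqrt d},
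\]
with absolute constants. The lower bound is not only an endpoint effect. It
holds at every \(\alpha\) with \(d\alpha^2\leq\tau_0\), with a constant
depending on \(\tau_0\) (Theorem~\ref{thm:sharp}). The inherited eigenphases
of the quantum walk have the same uniform rate (Corollary~\ref{cor:phases}).

\smallskip
\noindent\textit{Finite graphs: no tree-like hypothesis.}
On every finite simple \(d\)-regular graph, the empirical spectral measure
of \(\sqrt d\,T\) has expected distance \(O(d^{-1/4}+\alpha^{1/8})\) from
\(\mu_{d\alpha^2}\). The second term is absent for independent centered
phases (Theorem~\ref{thm:finite}). The classification therefore holds almost
surely along any sequence of regular graphs of growing degree, provided that
\(\alpha\to0\) or the phases are centered. This proviso is automatic in the
critical and subcritical regimes, and it cannot be dropped in general
(Corollary~\ref{cor:classification}). We do not show that the exponents
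\(1/4\) and \(1/8\) are optimal.

\smallskip
\noindent\textit{The energy scale: the exact error and the size threshold.}
If \(d\alpha^2\leq1\), the expected energy-biased law is at distance of exact
order \(\alpha+d\alpha^2\) from \(\pi_{d\alpha}\), on the tree and on every
regular graph (Theorem~\ref{thm:energy}). A single environment on \(n\)
vertices reproduces the limit if and only if \(n(1+d\alpha)^2/d\to\infty\)
(Theorem~\ref{thm:threshold}).

\paragraph{Related work.}
The model, the limiting families and their moment formulas are due to
\cite{NS}. Poisson-tree limits for matrices with independent entries on the
complete graph were obtained in \cite{BCC,Jung}. Enriquez and M\'enard
\cite{EM} expand the sparse Erd\H{o}s--R\'enyi spectral law around the
semicircle law. Our upper bounds do not pass through moments, since they must
hold for all Lipschitz test functions.

Several established ideas enter the proofs. We replace marks one vertex at a
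time, by Lindeberg's method \cite{Ch06}. Lemma~\ref{lem:coupling} is a
transport version of the principle of Diaconis and Freedman \cite{DF} that a
few coordinates of a random point of a simplex are nearly independent. Edge
interpolation comes from spin-glass theory \cite{GT,BGT}. Our comparison of
many copies of a graph with a large lift is modeled on the Gaussian
interpolation of Bandeira, Boedihardjo and van Handel \cite{BBvH}, and uses a
resampling identity of Chatterjee \cite{Ch08}. Arbitrary phases are handled
by the method of Rudelson and Vershynin for cut norms of random submatrices
\cite{RV}.

Moment bounds for tree Green functions in the bulk go back to Klein
\cite{Klein}. Arras and Bordenave \cite{AB} prove degree-uniform bounds on
fixed bulk intervals. We need an interval that approaches the spectral
edges, and obtain it by the descent in the spectral parameter familiar from
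local semicircle laws \cite{ESY}.

Section~\ref{sec:model} recalls the model and collects comparison tools.
Section~\ref{sec:gamma} removes the Dirichlet constraint.
Sections~\ref{sec:tree}, \ref{sec:finite} and \ref{sec:energy} prove the
three groups of results, and Section~\ref{sec:conclusion} states what remains
open.

\paragraph{Notation.}
The constants \(c,C>0\) are absolute, except that they may depend on a fixed
moment order. The relation \(\asymp\) denotes two-sided bounds with such
constants. We write \(\mu_A\) for the empirical spectral measure of \(A\),
\(\|A\|_\tr\) for the trace norm, \(|x|_p\) for the \(\ell^p\) norm of a
vector, and \(\|Z\|_p\) for the \(L^p(\Pp)\) norm. The norm
\(\|\cdot\|_{L^1}\) refers to Lebesgue measure. Logarithms, arguments and
square roots are principal, and \(z=E+i\eta\) lies in the upper half-plane
\(\C_+\). Gamma variables have scale one. For \(r>0\) we often use
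\begin{equation}\label{eq:ratio}
 (a)_r:=\Gamma(a+r)/\Gamma(a)\asymp a(1+a)^{r-1},\qquad a>0.
\end{equation}

\section{The model and comparison tools}\label{sec:model}

\subsection{The discriminant and its known limits}

Let \(G\) be a finite simple \(d\)-regular graph on a set \(V\) of \(n\)
vertices. The marks \((X_v,\xi_v)\) are independent over \(v\). The phases
\(\xi_{v,u}\) have modulus one, and \(\xi_v\) has an arbitrary conditional
law given \(X_v\). Put
\[
 T_{v,u}=\overline{\xi_{v,u}}\,\xi_{u,v}\sqrt{X_{v,u}X_{u,v}}
 \quad(u\sim v),\qquad H=\sqrt d\,T.
\]
The measure \(\E\mu_H\) has second moment one. We call the phases
\emph{centered} if they have mean zero and are independent of one another and
of the masses. The real and complex Haar-reflection models of \cite{NS} are
of this type. \emph{Sign phases} are centered phases with values \(\pm1\).

We use the following results from \cite[Sections~2--4]{NS}.
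\begin{enumerate}
\item[(a)] One has \(\|T\|\leq1\). For fixed \(d,\alpha\), the measures
\(\E\mu_T\) converge weakly to \(\mu_{d,\alpha}\) as the girth tends to
infinity.
\item[(b)] Consider rooted closed walks \(\gamma\) of length \(2k\) on trees,
up to isomorphism. Suppose that \(\gamma\) traces \(\mathfrak e(\gamma)\)
edges and crosses the edge \(e\) exactly \(2r_e\) times, and put
\(R_v=\sum_{e\ni v}r_e\). The law \(\mu_\tau\) is symmetric, with even moments
\[
 M_{2k}(\tau)=\sum_\gamma\tau^{\mathfrak e(\gamma)-k}\prod_e((r_e-1)!)^2
 \leq4(2k)!\,(4+\tau^{-1})^{k-1}.
\]
The \(2k\)-th moment of \(\hm\) is the same sum with each term multiplied by
\begin{equation}\label{eq:factor}
 \frac{N_d(\gamma)}{d^{\mathfrak e(\gamma)}}\,
 \prod_e\Bigl(\frac{(\alpha)_{r_e}}{\alpha(r_e-1)!}\Bigr)^2
 \prod_v\frac{\theta^{R_v}}{(\theta)_{R_v}},
\end{equation}
where \(N_d(\gamma)\) counts rooted embeddings of the traced tree in the
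\(d\)-regular tree. The two fourth moments are \(2+\tau^{-1}\) and
\(2+(1+\alpha)(d(1-\alpha)-2)/(1+\theta)^2\).
\item[(c)] With \(\mu_0=\delta_0\) and \(\mu_\infty=\msc\), the map
\(\tau\mapsto\mu_\tau\) is injective and \(W_1\)-continuous on
\([0,\infty]\). For fixed \(\tau\), one has \(W_1(\hm,\mu_\tau)\to0\) as
\(d\to\infty\). Moreover \(\int|x|\dd\mu_\tau\leq\pi\sqrt\tau\).
\item[(d)] Let \(\pi_\theta\) be the law of \(\chi(1+\theta)\sqrt{BB'}\),
where \(\chi\) is a uniform sign, \(B,B'\) are
\(\operatorname{Beta}(1,\theta)\), and all three are independent. This family
extends \(W_1\)-continuously to \([0,\infty]\), and no member charges zero.
\end{enumerate}

\subsection{Smoothing, edge insertion and lifts}

Lidskii's inequality gives \(W_1(\mu_A,\mu_B)\leq n^{-1}\|A-B\|_\tr\) for
Hermitian \(n\times n\) matrices. For finer comparisons we use
\[
 U_\mu(z)=\int\arg(z-x)\,\mu(\mathrm dx).
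\]

\begin{lemma}[Smoothing inequality]\label{lem:smoothing}
If \(\mu,\nu\) are probability measures with second moments at most one, and
\(0<\eta\leq1\), then
\[
 W_1(\mu,\nu)\leq\int_{|E|\leq1/\eta}|U_\mu-U_\nu|(E+i\eta)\dd E+C\eta.
\]
\end{lemma}

\begin{proof}
Let \(F\) be the difference of the distribution functions, and let \(P_\eta\)
be the Cauchy density of scale \(\eta\). Then \(W_1(\mu,\nu)=\|F\|_{L^1}\)
and \(|U_\mu-U_\nu|=\pi|F*P_\eta|\). Translation by \(y\) changes \(F\) by at
most \(2\min(|y|,\|F\|_{L^1})\) in \(L^1\). Splitting at \(|y|=4\eta\) gives
\[
 \|F\|_{L^1}\leq\|F*P_\eta\|_{L^1}+8\eta+\pi^{-1}\|F\|_{L^1}.
\]
Finally, \(|F(x)|\leq x^{-2}\) and \(\|F\|_{L^1}\leq2\), so the region
\(|E|>1/\eta\) contributes at most \(C\eta\) to \(\|F*P_\eta\|_{L^1}\).
\end{proof}

\begin{lemma}[Insertion of an edge]\label{lem:edge}
Let \(A\) be a real symmetric \(n\times n\) matrix and \(R=(A-z)^{-1}\). For
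\(u\neq v\), put \(b=R_{uv}\) and \(\sigma=\sqrt{R_{uu}}\sqrt{R_{vv}}\). Then
\(\sigma\pm b\in\C_+\). Adding \(w\in\R\) to the entries \((u,v)\) and
\((v,u)\) changes \(nU_{\mu_A}(z)\) by
\[
 \arg(1+w(b+\sigma))+\arg(1+w(b-\sigma)).
\]
\end{lemma}

\begin{proof}
For \(|t|\leq1\), the \(2\times2\) matrix with diagonal \(R_{uu},R_{vv}\) and
off-diagonal entries \(tb\) has positive definite imaginary part. It remains
invertible when a real number \(r\) is subtracted from its off-diagonal
entries. Hence \(\sigma^2\neq(tb-r)^2\), so \(\sigma+tb\) is never real. Since
\(\sigma\in\C_+\), the first claim follows. The insertion multiplies
\(\det(z-A)\) by \((1+wb)^2-w^2\sigma^2\), and continuity in \(w\) fixes the
branches.
\end{proof}

We also need a standard lift of \(G\). Orient the edges. Free groups are
residually finite, so for every \(L\geq1\) there is a finite group
\(\mathsf K\) with elements \(s_e\), one per edge, that satisfy no nontrivial
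relation of length at most \(L\). On \(V\times\mathsf K\), join \((u,k)\) to
\((v,ks_e)\) for each oriented edge \(e=(u,v)\). The resulting graph \(G_L\)
is \(d\)-regular and has girth greater than \(L\).

\section{Removal of the Dirichlet constraint}\label{sec:gamma}

Let \(g_{v,u}\) be independent \(\operatorname{Gamma}(\alpha)\) variables. For
phases independent of the masses, define the \emph{gamma matrix}
\[
 Y_{v,u}=\overline{\xi_{v,u}}\,\xi_{u,v}\sqrt{g_{v,u}g_{u,v}/\tau}
 \qquad(u\sim v).
\]
It is obtained from \(H\) by replacing each \(\theta X_v\) with \(g_v\). The
usual coupling \(X_v=g_v/\sum_ug_{v,u}\) has relative error
\(\theta^{-1/2}\), which is \(d^{-1/4}\) at criticality. To do better, we
couple most accurately those coordinates that face a large mass at the other
end of their edge.

\begin{lemma}[Ordered coupling]\label{lem:coupling}
Let \(\alpha\leq1\) and \(\theta\geq2\). A Dirichlet vector
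\((X_k)_{k\leq d}\) can be coupled with independent
\(\operatorname{Gamma}(\alpha)\) variables \((g_k)_{k\leq d}\) so that
\[
 \E\bigl|\sqrt{\theta X_k}-\sqrt{g_k}\bigr|^p
 \leq C\alpha\theta^{-p}(1+k\alpha)^{p/2},\qquad p=1,2.
\]
\end{lemma}

\begin{proof}
Put \(l=\lfloor d/2\rfloor\) and \(\theta_k=\theta-k\alpha\), so that
\(\theta_k\geq\theta/2\geq1\) for \(k\leq l\). For these \(k\), let \(B_k\) be
the increasing function of \(g_k\) with law
\(\operatorname{Beta}(\alpha,\theta_k)\). Put \(\Pi_k=\prod_{j\leq k}(1-B_j)\)
and \(S=\sum_{j>l}g_j\). By stick breaking,
\[
 X_k=\Pi_{k-1}B_k\quad(k\leq l),\qquad X_k=\Pi_l\,g_k/S\quad(k>l)
\]
defines a Dirichlet vector. Since
\(\Pi_k\sim\operatorname{Beta}(\theta_k,k\alpha)\), the variable
\(\varrho_k=\theta\Pi_k/\theta_k\) has mean one and variance at most
\(2k\alpha/\theta^2\).

The density of \(-\log(1-B_k)\) is proportional to
\[
 x^{\alpha-1}e^{-\theta_kx}\bigl(x/(1-e^{-x})\bigr)^{1-\alpha}.
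\]
The logarithmic derivative of the last factor lies in \([0,1/2]\). The
likelihood-ratio order and the monotonicity of the coupling give
\[
 g_k/\theta_k\leq-\log(1-B_k)\leq g_k/(\theta_k-\tfrac12).
\]
Thus \(\theta_{k-1}B_k\leq Cg_k\) and
\(|\theta_{k-1}B_k/g_k-1|\leq C(1+g_k)/\theta\). For \(k\leq l\) we have
\(\theta X_k=\varrho_{k-1}\theta_{k-1}B_k\), and therefore
\[
 \bigl|\sqrt{\theta X_k}-\sqrt{g_k}\bigr|
 \leq C\sqrt{g_k}\bigl(|\varrho_{k-1}-1|+(1+g_k)/\theta\bigr).
\]
Here \(\varrho_{k-1}\) is independent of \(g_k\), and
\(\E g_k^r\leq C\alpha\) for fixed \(r>0\). This proves the bound for
\(k\leq l\). For \(k>l\), the difference is the product of the independent
variables \(\sqrt{\theta_lg_k/S}\) and
\(\sqrt{\varrho_l}-\sqrt{S/\theta_l}\). The first has \(p\)-th moment at most
\(C\alpha\), by \eqref{eq:ratio}. The second has \(L^2\) norm at most
\(C\theta^{-1/2}\leq C\sqrt{k\alpha}/\theta\).
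\end{proof}

\begin{proposition}[Gamma comparison]\label{prop:gamma}
If the phases are independent of the masses, then for every \(G\) and
\(\alpha>0\),
\[
 W_1(\E\mu_H,\E\mu_Y)\leq Cd^{-1/2}.
\]
\end{proposition}

\begin{proof}
Replace \(\theta X_v\) by \(g_v\) one vertex at a time. When \(v\) is treated,
let \(b_u\) be the current coordinate of its neighbor \(u\) in the direction
of \(v\). Each \(b_u\) is either \(\theta X_{u,v}\) or \(g_{u,v}\). These
variables are independent of one another and of the mark at \(v\). The
replacement changes the matrix by \(2|\Delta|_2\) in trace norm, where
\[
 \Delta_u=\sqrt{b_u/\tau}\,\bigl(\sqrt{\theta X_{v,u}}-\sqrt{g_{v,u}}\bigr).
\]
It suffices to couple \(X_v\) and \(g_v\), conditionally on the other marks,
so that \(\E|\Delta|_2\leq Cd^{-1/2}\).

If \(\alpha\geq1\), take \(g_v=SX_v\) with an independent
\(S\sim\operatorname{Gamma}(\theta)\). Then
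\(\E|\Delta|_2^2=\E(1-\sqrt{S/\theta})^2\leq1/\theta\leq1/d\). If
\(\theta\leq2\), then \eqref{eq:ratio} bounds both
\(\E\sqrt{\theta X_{v,u}}\) and \(\E\sqrt{g_{v,u}}\) by \(C\sqrt\theta/d\).
The independent coupling gives
\(\E|\Delta|_1\leq C\theta/(d\sqrt\tau)=Cd^{-1/2}\).

In the remaining case, list the neighbors by decreasing \(b_u\) and apply
Lemma~\ref{lem:coupling} in this order. By exchangeability, both conditional
marginals are correct. The rank \(k(u)\) of \(u\) satisfies
\[
 b_u^{p/2}(k(u)-1)\leq\sum_{u'\neq u}(b_ub_{u'})^{p/4}.
\]
Since \(\E b_u^r\leq C\alpha\), it follows that
\(\sum_u\E[b_u^{p/2}(1+\alpha k(u))]\leq C\theta(1+\tau)\). Using
\(\alpha\theta=\tau\) and \(\theta^2=\tau d\), we obtain
\[
 \E|\Delta|_p^p\leq C\tau^{-p/2}\alpha\theta^{1-p}(1+\tau)
 =C\tau^{1-p}(1+\tau)d^{-p/2}.
\]
Take \(p=1\) if \(\tau\leq1\), and \(p=2\) otherwise.
\end{proof}

Consider a tree of bounded degree whose edge weights are independent, with
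finitely many possible laws. The edges above a high threshold almost surely
form finite clusters. The weighted adjacency operator is then a bounded
perturbation of a direct sum of finite matrices, so it is essentially
self-adjoint on finitely supported vectors. Consequently, local convergence
to such a tree implies convergence in law of resolvent entries; see
\cite{BCC}.

Let \(\kappa_{d,\alpha}\) be the expected root spectral measure of \(Y\) on
the \(d\)-regular tree. It has second moment one and is the weak limit of
\(\E\mu_Y\) along the lifts \(G_L\). By (a) and lower semicontinuity of
\(W_1\),
\begin{equation}\label{eq:kappa}
 W_1(\hm,\kappa_{d,\alpha})\leq Cd^{-1/2}.
\end{equation}

\section{The optimal rate on the variance scale}\label{sec:tree}

\subsection{A two-color tree}

We compare the parameter pairs \((d_0,\alpha_0)=(d,\alpha)\) and
\((d_1,\alpha_1)=(4d,\alpha/2)\), which have the same \(\tau\). Let
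\(w_i=\sqrt{gg'/\tau}\), where \(g,g'\) are independent
\(\operatorname{Gamma}(\alpha_i)\) variables. With \(q=\min(\tau,d)\), estimate
\eqref{eq:ratio} gives
\begin{equation}\label{eq:moments}
 d_i\E w_i^2=1,\qquad d_i\E w_i^r\leq Cq^{1-r/2}\quad(r>0).
\end{equation}
Take the tree in which each vertex has \(d_i\) edges of color
\(i\in\{0,1\}\). Fix \(t\in[0,1]\), and put \(p_0=1-t\), \(p_1=t\).
Independently, an edge of color \(i\) is retained with probability \(p_i\).
Its weight is then a copy of \(w_i\), and otherwise it is zero. All estimates
below are uniform in \(t\).

We use four root Green functions: \(h_o\) for the whole tree, \(h_i\) after
deleting one root edge of color \(i\), and \(h_*\) after deleting one of each
color. The letter \(h\) stands for any of them. The Schur complement gives
\[
 h=-(z+\Sigma)^{-1},\qquad\Sigma=\sum_jy_jh^{(j)},
\]
where the \(y_j\) are the squared weights at the root. All variables in the
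sum are independent, and \(h^{(j)}\) has the law of \(h_i\) when edge \(j\)
has color \(i\). Define the random probability density
\[
 \rho_h(E)=\pi^{-1}\Imag h(E+id^{-2}),
\]
and let \(\rho_{\mathrm{sc}}\) be the semicircle density.

\begin{lemma}[Regular part of the spectral measure]\label{lem:bulk}
There is a set \(I\subset\R\), depending only on \(q\), such that
\begin{equation}\label{eq:regular}
 \E\int_I\rho_h^3\leq C,\qquad\E\int_{\R\setminus I}\rho_h\leq C/q.
\end{equation}
Moreover, \(\|\E\rho_h-\rho_{\mathrm{sc}}\|_{L^1}\leq C/q\).
\end{lemma}

\begin{proof}
For \(q\) below a large absolute constant, take \(I=\varnothing\). Otherwise
let \(I=\{|E|\leq2-q^{-2/3}\}\), and consider \(E\in I\) and
\(d^{-2}\leq\eta\leq1\). The Stieltjes transform \(m=m(z)\) of \(\msc\)
satisfies
\[
 m=-(z+m)^{-1},\qquad|m|\leq1,\qquad
 \Imag m\geq c\sqrt{4-E^2}\geq cq^{-1/3}.
\]
Put \(\widetilde m=p_0\E h_0+p_1\E h_1\) and \(\zeta=z+\widetilde m\). Then
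\(|\E\Sigma-\widetilde m|\leq d^{-1}\max_i\|h_i\|_1\). Rosenthal's inequality
and \eqref{eq:moments} give
\begin{equation}\label{eq:rosenthal}
 \|\Sigma-\widetilde m\|_r\leq Cq^{-1/2}\max_i\|h_i\|_r,\qquad r\geq2.
\end{equation}
We show by descent in \(\eta\) that, for an absolute \(K\geq1\) and all four
functions \(h\),
\begin{equation}\label{eq:boot}
 |\zeta|\geq\tfrac12,\qquad\|h\|_{16}\leq Kq^{1/3}.
\end{equation}
This is immediate at \(\eta=1\).

\smallskip
\noindent\textit{Consequences of \eqref{eq:boot}.}
By \eqref{eq:rosenthal}, the event \(|\Sigma-\widetilde m|>1/4\) has
probability at most \(Cq^{-8/3}\). Off this event \(|h|\leq4\), so
Cauchy--Schwarz gives \(\|h\|_4\leq C\). The identity
\(h+\zeta^{-1}=-\zeta^{-1}(\Sigma-\widetilde m)h\) now yields
\(\|h+\zeta^{-1}\|_2\leq Cq^{-1/2}\), and then
\[
 \E h+\zeta^{-1}
 =-\zeta^{-1}\E\bigl[(\Sigma-\widetilde m)(h+\zeta^{-1})\bigr]
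  +\zeta^{-2}\E(\Sigma-\widetilde m)=O(1/q).
\]
Hence
\((\widetilde m-m)(\widetilde m-1/m)=\widetilde m^2+z\widetilde m+1=O(1/q)\).
The second factor has imaginary part at least \(\Imag m\), so
\(|\widetilde m-m|\leq C/(q\Imag m)\). For large \(q\) we conclude that
\begin{equation}\label{eq:improved}
 \|h\|_4\leq C,\qquad|\E h-m|\leq\frac C{q\sqrt{4-E^2}},\qquad
 \|h-m\|_2\leq\frac C{\sqrt q}\leq\frac{\Imag m}{10}.
\end{equation}

\smallskip
\noindent\textit{The descent.}
Assume that \(\|h_i-m\|_2\leq\Imag m/10\) at \(z\) for \(i=0,1\). Let
\(z'=E+i\eta'\), where \(\max(0.9\eta,d^{-2})\leq\eta'\leq\eta\). We derive
\eqref{eq:boot} at \(z'\) from this assumption alone, so that \(K\) does not
depend on the constants in \eqref{eq:improved}.

For a Stieltjes transform \(f\), the function \(y\Imag f(E+iy)\) increases in
\(y\), while \(y^{-1}\Imag f(E+iy)\) decreases and bounds \(|f'(E+iy)|\).
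Therefore \(|\widetilde m(z')-\widetilde m(z)|\leq1.1/9\). Since
\(|\zeta(z)|\geq0.9\) and \(|z-z'|\leq0.1\), we get \(|\zeta(z')|\geq1/2\).
Chebyshev's inequality and the same monotonicity give
\(\Imag h_i(z')\geq cq^{-1/3}\) with probability at least \(1/2\).

Choose a color \(i\) with \(p_i\geq1/2\). Let \(N\) count the retained root
edges of this color for which \(\Imag h^{(j)}(z')\geq cq^{-1/3}\) and the
gamma factor \(g'\) is at least \(\alpha_i\vee1\). The last event has
probability at least \(c(\alpha\wedge1)\). Thus \(N\) is binomial with mean at
least \(cd(\alpha\wedge1)\geq c\sqrt d\). It is at least half its mean, except
with probability \(e^{-c\sqrt d}\). Conditionally on everything but the
factors \(g\) on these \(N\) edges,
\[
 |h(z')|^{-1}\geq\Imag\Sigma\geq cq^{-1/3}\,\frac{\alpha\vee1}{\tau}\,S,
 \qquad S\sim\operatorname{Gamma}(\alpha_iN).
\]
Off the exceptional event, \(\alpha_iN\geq c\tau/(\alpha\vee1)\geq cq\), and so
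\(\E S^{-16}\leq C(\alpha_iN)^{-16}\). On that event we use
\(|h(z')|\leq d^2\). Hence
\[
 \E|h(z')|^{16}\leq Cq^{16/3}+d^{32}e^{-c\sqrt d}\leq Cq^{16/3},
\]
which completes the descent.

\smallskip
We now apply \eqref{eq:improved} at \(\eta=d^{-2}\). Its first bound gives the
first claim. Since \(m\) is \(1/2\)-H\"older up to the real axis, its second
bound gives \(\int_I|\E\rho_h-\rho_{\mathrm{sc}}|\leq C/q\). Both densities
have mass one and \(\msc(\R\setminus I)\leq C/q\), so the other claims follow.
\end{proof}

\begin{corollary}[Distance to the semicircle law]\label{cor:semicircle}
For all \(d\geq3\) and \(\alpha>0\), one has
\(W_1(\kappa_{d,\alpha},\msc)\leq C/q\).
\end{corollary}

\begin{proof}
At \(t=0\), the function \(\E\rho_{h_o}\) is the density of
\(\kappa_{d,\alpha}*P_{d^{-2}}\). Let \(f\) be \(4\)-Lipschitz and bounded by
\(4\). The convolution changes its integral by at most \(C/d\), so
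\(|\int f\dd(\kappa_{d,\alpha}-\msc)|\leq C/q\). Both laws have second moment
one. The choice \(f=x^2\wedge4\) therefore gives
\(\int(x^2-4)_+\dd\kappa_{d,\alpha}\leq C/q\). A \(1\)-Lipschitz function
vanishing at zero changes by at most \((x^2-4)_+\) when its argument is
clipped to \([-2,2]\). Kantorovich duality finishes the proof.
\end{proof}

\subsection{Linearization of the spectral shift}

The two edge laws have the same variance per vertex. To exploit this, we show
that the effect of an edge of weight \(w\) is nearly linear in \(w^2\).

If \(a(E)\) is the boundary value of the Stieltjes transform of a probability
density \(\rho\), let \(a^\flat\) be the corresponding transform of
\(\mathbf 1_I\rho\). Call a random \(a\) \emph{regular} if \(\rho\) satisfies
\eqref{eq:regular}. The functions \(E\mapsto h(E+id^{-2})\) are regular, and so
are their convex combinations.

\begin{lemma}[Linearization]\label{lem:linear}
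Let \(a,b\) be such boundary values, and let \(w>0\). Then
\(\|\arg(1-w^2ab)\|_{L^1}\leq Cw\). If \(a\) and \(b\) are regular, then
\[
 \E\bigl\|\arg(1-w^2ab)+w^2\Imag(a^\flat b^\flat)\bigr\|_{L^1}
 \leq C(w^3+w/q).
\]
\end{lemma}

\begin{proof}
Put \(x=w(|a^\flat|+|b^\flat|)\) and \(y=w(|a-a^\flat|+|b-b^\flat|)\). We claim
that, pointwise,
\[
 \bigl|\arg(1-w^2ab)+w^2\Imag(a^\flat b^\flat)\bigr|
 \leq C\bigl(x^3+(1\wedge y)^{3/2}\bigr).
\]
If \(x,y\leq1/4\), Taylor's formula bounds the left side by
\((x+y)^4+xy+y^2\), and \(xy\leq x^3+y^{3/2}\). Otherwise the bound
\(\pi+x^2\) suffices.

The Hilbert transform is bounded on \(L^3\), so \(\E\int x^3\leq Cw^3\). It is
also of weak type \((1,1)\). Thus \(\{y>r\}\) has measure at most
\(Cw\beta/r\), where \(\beta\) is the total mass of the two densities outside
\(I\). Integration in \(r\) gives \(\int(1\wedge y)^{3/2}\leq Cw\beta\), and
\(\E\beta\leq C/q\). The same argument with \(I=\varnothing\) proves the
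deterministic bound.
\end{proof}

\begin{proposition}[Quadrupling the degree]\label{prop:quadruple}
For all \(d\geq3\) and \(\alpha>0\),
\[
 W_1(\kappa_{d,\alpha},\kappa_{4d,\alpha/2})\leq Cd^{-1/2}.
\]
\end{proposition}

\begin{proof}
If \(\tau\geq\sqrt d\), apply Corollary~\ref{cor:semicircle} to both laws.
Assume therefore that \(\tau\leq\sqrt d\), so that \(\alpha\leq1\) and
\(q=\tau\). All Green functions are evaluated at \(z=E+id^{-2}\).

Run the interpolation on the lifts \(G_L\) of a finite graph with \(d_i\)
edges of color \(i\) at each vertex. The \(t\)-derivative of \(\E U\) is the
sum of the expected effects of inserting each edge, with sign \(+\) for color
\(1\) and \(-\) for color \(0\). Delete an edge of color \(i\). As
\(L\to\infty\), the resolvent entry between its ends tends to zero, and the two
diagonal entries converge in law to independent copies \(h_i,h_i'\).
Lemma~\ref{lem:edge} and bounded convergence give
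\begin{equation}\label{eq:interpolation}
 U_{\kappa_{4d,\alpha/2}}-U_{\kappa_{d,\alpha}}
 =\frac12\int_0^1\sum_{i=0}^1(-1)^{1-i}d_i\,
  \E\arg(1-w_i^2h_ih_i')\dd t,
\end{equation}
where \(w_i\) is independent of the Green functions.

We first replace \(h_i\), and then \(h_i'\), by copies of \(h_*\). Write
\(w=w_i\), and let \(b\) be the Green function at the other end of the edge.
The tree of \(h_i\) is that of \(h_*\) with one further independent branch. If
this branch has weight \(w'\) and Green function \(b'\), then
\(h_i=h_*/(1-w'^2h_*b')\). The error is therefore
\begin{align*}
 D&=\arg(1-w^2h_ib)-\arg(1-w^2h_*b)\\
  &=\arg\bigl(1-h_*(w^2b+w'^2b')\bigr)-\arg(1-w^2h_*b)-\arg(1-w'^2h_*b').
\end{align*}
The branches agree by continuity in \(w\), because a product of two points of
\(\C_+\) is never in \([0,\infty)\). The first line and
Lemma~\ref{lem:linear} give \(\|D\|_{L^1}\leq Cw\). The second line is
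symmetric in \((w,b)\) and \((w',b')\), so also \(\|D\|_{L^1}\leq Cw'\).

Now condition on \(w,w'\) and linearize the three terms of the second line.
For the first of them, use the weight \((w^2+w'^2)^{1/2}\) and the
corresponding convex combination of \(b,b'\). The linear parts cancel. With
\(M=w\vee w'\), this gives
\(\E[\|D\|_{L^1}\mid w,w']\leq C(M^3+M/\tau)\). The geometric mean of this
bound and \(C(w\wedge w')\), together with \eqref{eq:moments}, yields
\[
 d_i\E\|D\|_{L^1}
 \leq Cd\,\E\bigl[\sqrt{ww'}\,(w+w'+\tau^{-1/2})\bigr]
 \leq C\tau/d\leq Cd^{-1/2}.
\]

After these replacements, the integrand in \eqref{eq:interpolation} is
\[
 \E\int\arg(1-w^2h_*h_*')\,\lambda(\mathrm dw),\qquad
 \lambda=d_1\operatorname{Law}(w_1)-d_0\operatorname{Law}(w_0).
\]
The joint density of the two gamma factors of \(w_i\), multiplied by \(d_i\),
equals
\[
 \tau\,\frac{(xx')^{\alpha_i}}{\Gamma(1+\alpha_i)^2}\,\frac{e^{-x-x'}}{xx'}.
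\]
The derivative of the middle factor in \(\alpha_i\in[0,1]\) is bounded by
\(C(1+xx')(1+|\log xx'|)\). Hence
\(\int w^r\dd|\lambda|\leq C\alpha\tau^{1-r/2}\) for \(r=1,3\). Since
\(\int w^2\dd\lambda=0\), the linear part again cancels. By
Lemma~\ref{lem:linear}, the \(L^1\) norm of the integrand is at most
\[
 C\int(w^3+w/\tau)\dd|\lambda|\leq C\alpha/\sqrt\tau=Cd^{-1/2}.
\]
Lemma~\ref{lem:smoothing} concludes the proof.
\end{proof}

\subsection{Matching upper and lower bounds}

\begin{theorem}[Sharp uniform approximation]\label{thm:sharp}
For all \(d\geq3\) and \(\alpha>0\),
\[
 W_1(\hm,\mu_{d\alpha^2})\leq Cd^{-1/2}.
\]
For every \(\tau_0>0\) there is \(c(\tau_0)>0\) such that
\[
 W_1(\hm,\mu_{d\alpha^2})\geq c(\tau_0)\,d^{-1/2}
 \qquad\text{whenever }d\alpha^2\leq\tau_0.
\]
\end{theorem}

\begin{proof}
By (c) and \eqref{eq:kappa}, the laws \(\kappa_{4^jd,2^{-j}\alpha}\) converge
to \(\mu_\tau\) in \(W_1\). Summing Proposition~\ref{prop:quadruple} over
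\(j\geq0\) and using \eqref{eq:kappa} proves the upper bound.

The law \(\hm\) is supported in \([-\sqrt d,\sqrt d]\) and has second moment
one. Together with (c), this gives
\begin{equation}\label{eq:endpoint}
 \int|x|\dd(\hm-\mu_\tau)\geq d^{-1/2}-\pi\sqrt\tau=(1-\pi\theta)d^{-1/2}.
\end{equation}
The lower bound follows when \(\theta\leq1/4\).

Let \(\theta\geq1/4\), and let \(K\) denote constants depending on \(\tau_0\).
Write \(\Delta_k=\int x^{2k}\dd(\hm-\mu_\tau)\). The first quotient in
\eqref{eq:factor} is a product of at most \(k\) numbers \((1-j/d)_+\) with
\(j\leq k\). Also \(\sum_er_e=k\) and \(\sum_vR_v=2k\). Thus \eqref{eq:factor}
lies between \(1-k^2/d-2k^2/\theta\) and \(e^{2k\alpha}\). Since
\(\alpha=\tau/\theta\leq4\tau_0\) and \(1/d=\alpha/\theta\), it differs from
one by at most \(K^k/\theta\). By (b),
\[
 \tau^k|\Delta_k|\leq(2k)!\,K^k\tau/\theta.
\]
Moreover, \(\Delta_0=\Delta_1=0\) and
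\[
 \Delta_2\leq\frac d{(1+\theta)^2}-\frac d{\theta^2}\leq-\frac1{5\tau\theta}.
\]
For small \(r=r(\tau_0)>0\), the moment bounds justify termwise integration of
the cosine series, and
\[
 \Bigl|\int\cos(r\sqrt\tau\,x)\dd(\hm-\mu_\tau)\Bigr|
 \geq\frac\tau\theta\Bigl(\frac{r^4}{120}-\sum_{k\geq3}(Kr^2)^k\Bigr)
 \geq\frac{r^4\tau}{240\,\theta}.
\]
The test function is \(r\sqrt\tau\)-Lipschitz, and
\(\sqrt\tau/\theta=d^{-1/2}\).
\end{proof}

The centered and rescaled inherited eigenphases of the quantum walk have law
\(\widehat\eta_{d,\alpha}\), the image of \(\mu_{d,\alpha}\) under
\(x\mapsto\sqrt d\arcsin x\) \cite{NS}.

\begin{corollary}[Eigenphases and the semicircle endpoint]\label{cor:phases}
One has
\[
 \sup_{\alpha>0}W_1(\widehat\eta_{d,\alpha},\mu_{d\alpha^2})\asymp d^{-1/2},
 \qquad W_1(\mu_\tau,\msc)\leq C/\tau.
\]
\end{corollary}

\begin{proof}
The inequality \(|\arcsin x-x|\leq x^2\) gives
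\(W_1(\widehat\eta_{d,\alpha},\hm)\leq d^{-1/2}\). Since
\(|\arcsin x|\geq|x|\), estimate \eqref{eq:endpoint} also holds for
\(\widehat\eta_{d,\alpha}\). For the last claim, let \(d\to\infty\) at fixed
\(\tau\) in Corollary~\ref{cor:semicircle}.
\end{proof}

\section{Quenched limits on arbitrary regular graphs}\label{sec:finite}

\subsection{Comparison with a lift}

\begin{proposition}[Removal of cycles]\label{prop:lift}
For every \(G\) and \(\alpha>0\), the gamma matrix with sign phases satisfies
\[
 W_1(\E\mu_Y,\kappa_{d,\alpha})\leq Cd^{-1/4}.
\]
\end{proposition}

\begin{proof}
Put \(\eta=d^{-1/4}\), so that \(1/(d\eta^3)=\eta\). It suffices to compare
\(G\) with \(G_L\), with error \(C\eta\) uniformly in \(L\). The edge weights
are independent copies of a symmetric variable \(w\) with \(\E w^2=1/d\). If
\(\alpha>1\), set \(w\) to zero when \(|w|>\eta/4\). On either graph, this
costs at most \(d\,\E[|w|;|w|>\eta/4]\leq Cd\eta^{-3}\E w^4\leq C\eta\).

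Let \(\ell(\zeta)=d\,\E\log(1-w^2\zeta)\). We claim that
\begin{equation}\label{eq:ell}
 |\ell'(\zeta)|+|\zeta\ell''(\zeta)|\leq C
 \qquad(\zeta\notin[0,\infty),\ |\zeta|\leq4\eta^{-2}).
\end{equation}
For \(\alpha>1\) this follows from \(|w^2\zeta|\leq1/4\). For \(\alpha\leq1\),
size-biasing shows that \(-\ell'\) and \(-\ell'-\zeta\ell''\) equal
\(\E(1-\zeta gg'/\tau)^{-j}\) for \(j=1\) and \(j=2\), respectively, where
\(g,g'\) are independent \(\operatorname{Gamma}(1+\alpha)\) variables. These
expectations are bounded by one if \(\operatorname{Re}\zeta\leq0\). If
\(0<\arg\zeta<\pi/2\), rotate the \(g\)-integral to the ray
\(e^{i\pi/4}\R_+\). No pole is crossed, the rotated density has total
variation at most two, and \(|1-\zeta gg'/\tau|\geq2^{-1/2}\) on the ray.
Conjugation covers the remaining case.

On \(V\times\mathsf K\), which has \(N=n|\mathsf K|\) vertices, color red the
edges of the copies \(G\times\{k\}\), and color blue the edges of \(G_L\).
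There are \(Nd\) edges in total. Retain red edges with probability \(1-t\) and
blue edges with probability \(t\), and give the retained edges independent
copies of \(w\). Let \(A\) be the resulting matrix, \(R\) its resolvent, and
\(R^e\) the resolvent with the edge \(e\) deleted.

Averaged over \(w\), the increment in Lemma~\ref{lem:edge} is
\(\frac1{2d}\Imag[\ell((\sigma+b)^2)+\ell((\sigma-b)^2)]\). By \eqref{eq:ell},
the map \(\sigma\mapsto\ell(\sigma^2)\) has bounded second derivative on the
segment joining \(\sigma\pm b\). Hence
\begin{equation}\label{eq:lift-derivative}
 \frac{\mathrm d}{\mathrm dt}\E U_{\mu_A}(z)
 =\frac1{Nd}\sum_{e=xy}
 \Bigl(\pm\E\Imag\ell(R^e_{xx}R^e_{yy})+O\bigl(\E|R^e_{xy}|^2\bigr)\Bigr),
\end{equation}
with sign \(+\) for blue edges and \(-\) for red edges.

Write \(\langle F_e\rangle=(Nd)^{-1}\sum_e\E\int|F_e|\dd E\). Every resolvent
satisfies \(\int|R\delta_x|_2^2\dd E=\pi/\eta\), so
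\(\langle R_{xy}^2\rangle\leq\pi/(d\eta)\). The resolvent identity gives
\[
 |R^e_{xy}-R_{xy}|\leq\eta^{-1}|A_e|\,|R\delta_x|_2,\qquad
 R^e_{xx}-R_{xx}=A_e(R_{xx}R^e_{yx}+R_{xy}R^e_{xx}).
\]
Since \(\E A_e^2\leq1/d\), the first relation yields
\(\langle(R^e_{xy})^2\rangle\leq C/(d\eta^3)\). The second, with
Cauchy--Schwarz, yields
\(\eta^{-1}\langle R^e_{xx}-R_{xx}\rangle\leq C/(d\eta^3)\).

Put \(\Psi(a,a')=\ell(aa')\), where \(a,a'\) range over the convex set
\(\C_+\cap\{|a|\leq1/\eta\}\). By \eqref{eq:ell}, its first derivatives are
bounded by \(C/\eta\), and \(|\partial_a\partial_{a'}\Psi|\leq C\). At an
integrated cost of \(C\eta\), we may thus drop the error terms in
\eqref{eq:lift-derivative} and replace \(R^e\) by \(R\).

Next we make the two diagonal entries independent. Let \(A'\) be an
independent copy of \(A\), with resolvent \(R'\), and enumerate the edges. Let
\(R^{(j)}\) be the resolvent obtained by taking the first \(j\) weights from
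\(A'\). Let \(R^{[j]}\) be the one obtained by taking only the \(j\)-th weight
from \(A'\). Then
\[
 \E\Psi(R_{xx},R_{yy})-\E\Psi(R_{xx},R'_{yy})
 =\sum_j\E\bigl[\Psi(R_{xx},R^{(j-1)}_{yy})-\Psi(R_{xx},R^{(j)}_{yy})\bigr].
\]
Exchanging the \(j\)-th weights of \(A\) and \(A'\) sends \(R\) to \(R^{[j]}\)
and swaps \(R^{(j-1)}\) with \(R^{(j)}\). The \(j\)-th term is therefore half
the expectation of a mixed second difference of \(\Psi\). Its modulus is at
most
\[
 C\,\E\bigl[|R_{xx}-R^{[j]}_{xx}|\,|R^{(j-1)}_{yy}-R^{(j)}_{yy}|\bigr].
\]
The matrices \(R-R^{[j]}\) and \(R^{(j-1)}-R^{(j)}\) have the same law. The sum
of this bound over all pairs \(x,y\) is thus at most
\(C\E\|R-R^{[j]}\|_\tr^2\). If edge \(j\) has ends \(u,v\), then
\[
 \|R-R^{[j]}\|_\tr
 \leq\eta^{-1}|A_j-A_j'|\bigl(|R\delta_u|_2+|R\delta_v|_2\bigr).
\]
The expected square integrates over \(E\) to at most \(C/(d\eta^3)\). There are
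\(Nd\) values of \(j\), so the total cost in \eqref{eq:lift-derivative} is again
\(C\eta\).

Left multiplication by \(\mathsf K\) preserves both colors. Hence the law of
\(R_{xx}\) depends only on the projection of \(x\) to \(V\). Each edge of \(G\)
has \(|\mathsf K|\) lifts of each color, so the remaining terms
\(\pm\E\Imag\Psi(R_{xx},R'_{yy})\) cancel exactly. Integrate over \(t\) and
apply Lemma~\ref{lem:smoothing}.
\end{proof}

\subsection{Replacement of the phases}

On a graph with cycles, a gauge transformation need not remove the phases. We
estimate their effect directly.

\begin{lemma}[Phase comparison]\label{lem:phases}
Replacing centered phases by sign phases changes \(\E\mu_Y\) by at most
\(Cd^{-1/4}\) in \(W_1\). Replacing arbitrary phases by sign phases changes
\(\E\mu_H\) by at most \(C\alpha^{1/8}\).
\end{lemma}

\begin{proof}
Replace the phases one vertex at a time. Let \(A\) be the current matrix, and
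let \(R\) be the resolvent of its minor with \(v\) removed. The Schur
complement shows that \(nU_{\mu_A}(z)\) depends on the mark at \(v\) only
through the summand \(\arg(z+\Sigma_0+\Sigma_1)\), where
\[
 \Sigma_0=\sum_u|A_{vu}|^2R_{uu},\qquad
 \Sigma_1=\sum_{u\neq u'}A_{vu}R_{uu'}A_{u'v}.
\]
The sum \(\Sigma_0\) does not involve \(\xi_v\). Both \(z+\Sigma_0\) and
\(z+\Sigma_0+\Sigma_1\) have imaginary part at least \(\eta\). It suffices to
bound the cost of deleting \(\Sigma_1\), before and after the replacement.

For the gamma matrix with centered phases, \(\Sigma_1\) has mean zero over
\(\xi_v\), and
\(\E|\Sigma_1|^2\leq2d^{-2}\sum_{u\sim v}\E|R\delta_u|_2^2\). By Taylor's
formula, the cost is at most \(\eta^{-2}\E|\Sigma_1|^2\), which integrates over
\(E\) to at most \(C/(d\eta^3)\). Use Lemma~\ref{lem:smoothing} with
\(\eta=d^{-1/4}\).

For the second claim, assume \(\alpha\leq1\), as it is otherwise trivial. Let
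\(a_i=\sqrt{g_i}\) for independent \(\operatorname{Gamma}(\alpha)\) variables,
so that \(\E a_i\leq C\alpha\) and \(\E a_i^2=\alpha\). We show that, for a real
matrix \(M\) with \(\|M\|\leq1\) and a nonnegative vector \(\beta\),
\begin{equation}\label{eq:cut}
 \E\sup_{x,y\in[-1,1]^d}\sum_{i\neq j}M_{ij}\beta_i\beta_ja_ia_jx_iy_j
 \leq C\alpha^{3/2}|\beta|_2^2.
\end{equation}
The sum is four times the average, over subsets \(J\), of its part with
\(i\in J\) and \(j\notin J\). In that part, the \(a_j\) may be replaced by
independent copies \(a_j'\). The left side is therefore at most
\[
 4\,\E\sup_y\sum_ia_i|t_i(y)|,\qquad
 t_i(y)=\beta_i\sum_jM_{ij}\beta_ja_j'y_j.
\]
The means \(\E a_i\) contribute at most
\(C\alpha|\beta|_2\,\E|(\beta_ja_j')_j|_2\leq C\alpha^{3/2}|\beta|_2^2\). For
the centered part, use symmetrization with independent signs
\(\varepsilon_i\) and the contraction principle \cite[Theorem~4.12]{LT}. It is
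bounded by
\[
 C\,\E\sup_y\Bigl|\sum_i\varepsilon_ia_it_i(y)\Bigr|
 \leq C\alpha^{3/2}\sum_j\beta_j\Bigl(\sum_i\beta_i^2M_{ij}^2\Bigr)^{1/2}
 \leq C\alpha^{3/2}|\beta|_2^2.
\]
This proves \eqref{eq:cut}.

A gamma vector is a Dirichlet vector multiplied by an independent factor of
mean \(\theta\). Thus \eqref{eq:cut} holds for \(a_u=\sqrt{X_{v,u}}\) with its
right side divided by \(\theta\). Condition on the marks away from \(v\), take
\(\beta_u=\sqrt{X_{u,v}}\), and split the phases and the entries of \(\eta R\)
into real and imaginary parts. Since \(\E|\beta|_2^2=1\),
\[
 \E\sup_{\xi_v}|\Sigma_1|\leq\frac{Cd\alpha^{3/2}}{\theta\eta}
 =\frac{C\sqrt\alpha}\eta.
\]
Deleting \(\Sigma_1\) therefore costs at most \(C\sqrt\alpha/\eta^2\) at each
\(E\). Lemma~\ref{lem:smoothing} gives the bound
\(C(\sqrt\alpha\,\eta^{-3}+\eta)\), and we take \(\eta=\alpha^{1/8}\).
\end{proof}

\subsection{The simultaneous limit}

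\begin{theorem}[Approximation on every regular graph]\label{thm:finite}
For every finite simple \(d\)-regular graph, every \(\alpha>0\) and every phase
law,
\[
 \E W_1(\mu_{\sqrt d\,T},\mu_{d\alpha^2})\leq C(d^{-1/4}+\alpha^{1/8}).
\]
For centered phases, the bound is \(Cd^{-1/4}\).
\end{theorem}

\begin{proof}
For centered phases, Propositions~\ref{prop:gamma} and \ref{prop:lift},
Lemma~\ref{lem:phases}, \eqref{eq:kappa} and Theorem~\ref{thm:sharp} give
\(W_1(\E\mu_H,\mu_\tau)\leq Cd^{-1/4}\). The second part of
Lemma~\ref{lem:phases} reduces arbitrary phases to this case.

Let \(F\) be the distribution function of \(\mu_H\). Changing one mark is a
perturbation of rank at most two, so it changes \(F(x)\) by at most \(2/n\).
The bounded-difference inequality gives
\begin{equation}\label{eq:concentration}
 \Pp(|F(x)-\E F(x)|>r)\leq2e^{-nr^2/2}.
\end{equation}
Together with the second moment, this yields
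\(\E|F(x)-\E F(x)|\leq C\min(n^{-1/2},x^{-2})\). Integrating,
\(\E W_1(\mu_H,\E\mu_H)\leq Cn^{-1/4}\leq Cd^{-1/4}\).
\end{proof}

\begin{corollary}[Quenched classification]\label{cor:classification}
Let \(G_n\) be \(d_n\)-regular on \(n\) vertices, where \(n\) runs through an
infinite set and \(d_n\to\infty\). Suppose that \(\alpha_n\to0\), or that the
phases are centered. Almost surely, the weak subsequential limits of
\(\mu_{H_n}\) are exactly the laws \(\mu_\tau\) for which \(\tau\in[0,\infty]\)
is a limit point of \(d_n\alpha_n^2\). In particular, \(\mu_{H_n}\) converges if
and only if \(d_n\alpha_n^2\) converges in \([0,\infty]\).

If \(\alpha_n\not\to0\), the description of the limits fails for complete
graphs with all phases equal to one.
\end{corollary}

\begin{proof}
By \eqref{eq:concentration} and Borel--Cantelli, almost surely
\(F_n(x)-\E F_n(x)\to0\) for all rational \(x\). On this event,
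Theorem~\ref{thm:finite} and (c) give \(\mu_{H_n}\Rightarrow\mu_\tau\) along
every subsequence with \(d_n\alpha_n^2\to\tau\). Compactness of \([0,\infty]\)
and injectivity of \(\tau\mapsto\mu_\tau\) prove the first part.

For the second, pass to a subsequence on which \(\alpha_n\) is bounded below,
so that the predicted limit is \(\msc\). The off-diagonal entries of \(H\) have
mean \(\gamma/\sqrt d\), where
\(\gamma=d(\alpha)_{1/2}^2/(\theta)_{1/2}^2\) is bounded below by
\eqref{eq:ratio}. On a complete graph, \(\E H\) is the sum of a rank-one matrix
and a matrix of norm at most \(d^{-1/2}\). Thus \(H\) and \(H-\E H\) have the
same limiting spectral laws. The measure \(\E\mu_{H-\E H}\) has second moment
\(1-\gamma^2\), so it cannot converge to \(\msc\).
\end{proof}

\section{The energy scale}\label{sec:energy}

Assume that \(\tau\leq1\), and put
\[
 s=1+\theta,\qquad\epsilon=\alpha s=\alpha+d\alpha^2\leq2,\qquad\NN=ns^2/d.
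\]
The energy-biased spectral measure of a finite graph is
\[
 \pi_G=\frac dn\sum_{j=1}^n\lambda_j(T)^2\,\delta_{s\lambda_j(T)}.
\]
Its expectation is a probability measure. The tree law
\(\pi^{\mathrm{en}}_{d,\alpha}\) of \cite{NS} is the image of
\(d\,x^2\mu_{d,\alpha}(\mathrm dx)\) under multiplication by \(s\). By (a), it
is the \(W_1\) limit of \(\E\pi_{G_L}\).

Write \(w_e=s|T_{u,v}|\) for \(e=uv\), and \(Q_v=\sum_{u\sim v}w_{vu}^2\). We
compare \(\pi_G\) with the measure that isolated edges would produce,
\[
 \pi_G^0=\NN^{-1}\sum_ew_e^2(\delta_{w_e}+\delta_{-w_e}).
\]
The two measures have the same total mass. For \(k\leq3\) and fixed
\(r_1,\ldots,r_k>0\), the Dirichlet moment formula and \eqref{eq:ratio} give
\begin{equation}\label{eq:stars}
 \sum_{\substack{u_1,\ldots,u_k\sim v\\\text{distinct}}}
 \E\prod_{j=1}^kw_{vu_j}^{r_j}
 \asymp d^k\,\frac{\alpha^ks}{\theta}\Bigl(\frac sd\Bigr)^k
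 =\frac{s^2}d\,\epsilon^{k-1}.
\end{equation}

\begin{lemma}[Isolated-edge approximation]\label{lem:matching}
Write \(e'\sim e\) for distinct edges with a common vertex. For every
\(1\)-Lipschitz \(f\),
\[
 \Bigl|\int f\dd(\pi_G-\pi_G^0)\Bigr|
 \leq\frac{11}{\NN}\sum_e\sum_{e'\sim e}w_ew_{e'}^2.
\]
The right side has expectation at most \(C\epsilon\).
\end{lemma}

\begin{proof}
We may assume that \(f\) is smooth and \(f(0)=0\). Then \(\varphi(x)=x^2f(x)\)
satisfies \(|\varphi(x)|\leq|x|^3\) and \(|\varphi'(x)|\leq3x^2\). The edges that
are strictly heavier than all adjacent edges form a matching \(\mathcal M\). Let
\(B_t\) be obtained from \(sT\) by multiplying the entries outside
\(\mathcal M\) by \(t\in[0,1]\). For \(e=uv\notin\mathcal M\) we have
\(w_e^2\leq\sum_{e'\sim e}w_{e'}^2\), and therefore
\[
 |\varphi'(B_t)_{uv}|\leq3|B_t\delta_u|_2|B_t\delta_v|_2
 \leq\tfrac32(Q_u+Q_v)\leq\tfrac92\sum_{e'\sim e}w_{e'}^2.
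\]
Integrating the derivative of \(\Tr\varphi(B_t)\) gives
\[
 |\Tr\varphi(B_1)-\Tr\varphi(B_0)|\leq9\sum_e\sum_{e'\sim e}w_ew_{e'}^2.
\]
Here \(\Tr\varphi(B_1)=\NN\int f\dd\pi_G\), while \(\Tr\varphi(B_0)\) differs
from \(\NN\int f\dd\pi_G^0\) by at most \(2\sum_{e\notin\mathcal M}w_e^3\). This
proves the inequality, and \eqref{eq:stars} bounds the expectation.
\end{proof}

\begin{theorem}[Sharp energy-scale approximation]\label{thm:energy}
If \(d\alpha^2\leq1\), then for every finite simple \(d\)-regular graph and
every phase law,
\[
 W_1(\E\pi_G,\pi_{d\alpha})\asymp\alpha+d\alpha^2.
\]
The same estimate holds for the tree law \(\pi^{\mathrm{en}}_{d,\alpha}\).
\end{theorem}

\begin{proof}
By size-biasing, \(\E\pi_G^0\) is the law of \(\chi s\sqrt{BB'}\) with
independent \(B,B'\sim\operatorname{Beta}(1+\alpha,\theta-\alpha)\). This Beta
law stochastically dominates \(\operatorname{Beta}(1,\theta)\). The monotone
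coupling gives
\[
 W_1(\E\pi_G^0,\pi_\theta)=\int|x|\dd(\E\pi_G^0-\pi_\theta)
 =s\,\frac{(1+\alpha)_{1/2}^2-(1)_{1/2}^2}{(s)_{1/2}^2}\in[0,C\alpha].
\]
With Lemma~\ref{lem:matching}, this proves the upper bound.

For the lower bound, Jensen's inequality gives
\(\Tr|sT|^3\geq\sum_vQ_v^{3/2}\). Put
\(D_v=\sum_{u\neq u'}w_{vu}^2w_{vu'}^2\). Then
\[
 Q_v^{3/2}-\sum_uw_{vu}^3=\sum_uw_{vu}^2\bigl(\sqrt{Q_v}-w_{vu}\bigr)
 \geq\frac{D_v}{2\sqrt{Q_v}}.
\]
H\"older's inequality and \eqref{eq:stars} yield
\[
 \E\frac{D_v}{\sqrt{Q_v}}\geq\frac{(\E D_v)^{3/2}}{(\E[D_vQ_v])^{1/2}}
 \geq c\,\frac{s^2}d\,\epsilon.
\]
Summing over \(v\) shows that \(\int|x|\dd(\E\pi_G-\E\pi_G^0)\geq c\epsilon\).
Hence \(\int|x|\dd(\E\pi_G-\pi_\theta)\geq c\epsilon\). The tree statement
follows along the lifts \(G_L\).
\end{proof}

\begin{theorem}[Size threshold for the quenched energy law]\label{thm:threshold}
Consider any sequence of regular graphs and phase laws with \(d\to\infty\),
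\(d\alpha^2\to0\) and \(d\alpha\to\theta_*\in[0,\infty]\). Then \(\pi_G\)
converges weakly in probability to \(\pi_{\theta_*}\) if and only if
\[
 n(1+d\alpha)^2/d\longrightarrow\infty.
\]
\end{theorem}

\begin{proof}
Suppose that \(\NN\to\infty\), and let \(f\) be Lipschitz with \(|f|\leq1\).
Weights of disjoint edges are independent. By \eqref{eq:stars} and
\(s^2/d\leq C\),
\[
 \operatorname{Var}\int f\dd\pi_G^0
 \leq\frac C{\NN^2}\sum_e\Bigl(\E w_e^4
 +\sum_{e'\sim e}\bigl(\E[w_e^2w_{e'}^2]+\E w_e^2\,\E w_{e'}^2\bigr)\Bigr)
 \leq\frac C\NN.
\]
The preceding proof and (d) give \(\E\pi_G^0\to\pi_{\theta_*}\).
Lemma~\ref{lem:matching} now gives the convergence.

Conversely, suppose that the total mass \(Z=2\NN^{-1}\sum_ew_e^2\) tends to one
in probability. Since \(\E Z=1\), it converges in \(L^1\), so its size-biased
version \(Z^*\) also tends to one in probability. We can construct \(Z^*\) by
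choosing a uniform edge \(e=uv\) and resampling \(X_u,X_v\) from their law
tilted by \(X_{u,v}X_{v,u}\). Let \(w^*\) be the new weight of \(e\), and let
\(Z'\) be the original contribution of the edges at \(u\) or \(v\). Then
\[
 Z^*\geq Z-Z'+2(w^*)^2/\NN,\qquad\E Z'\leq4/n.
\]
Thus \((w^*)^2/\NN\to0\) in probability. But \(\chi w^*\) has law
\(\E\pi_G^0\), whose limit does not charge zero. Hence \(\NN\to\infty\).
\end{proof}

\begin{remark}[Dense graphs]
Since \(n>d\), the condition always holds when \(\theta_*=\infty\). For finite
\(\theta_*\), it says that \(d=o(n)\). On a complete graph with \(\alpha=c/d\),
the expected energy law converges, but the law of a single environment does not
converge to it.
\end{remark}

\section{Conclusions and further directions}\label{sec:conclusion}

The two high-degree approximations of \cite{NS} have errors of exact order
\(d^{-1/2}\) and \(\alpha+d\alpha^2\), the first in the uniform sense. Neither
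classification needs a tree-like graph or an iterated limit. On the variance
scale, the phases can affect the limit only when \(\alpha\) does not tend to
zero. On the energy scale, the only further requirement is the size condition of
Theorem~\ref{thm:threshold}.

The optimal rate on an arbitrary finite graph remains open. For centered phases,
Theorems~\ref{thm:sharp} and \ref{thm:finite} place the worst-case error between
\(cd^{-1/2}\) and \(Cd^{-1/4}\). We expect the lower bound to give the true
order, but have not proved this. It would also be of interest to find the exact
error on the tree when \(d\alpha^2\to\infty\), where our lower bound is not
uniform.

\end{document}
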